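\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short counterexample to the To--Yeung problem]
{A short counterexample to the To--Yeung problem\\ on negative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan constructed an effectively parametrized family of projective surfaces over a
curve of genus two whose fibers have negative holomorphic bisectional curvature,
but whose total space has no K\"ahler metric with this property. We give a short
proof of the full theorem. Our total space is a submanifold of $Y\times Y$, where
$Y$ is a negatively curved threefold. By the Gauss equation, the product metric
is already negatively curved on each fiber outside finitely many points, and one
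small perturbation takes care of these points. The total space also carries a
K\"ahler metric of nonpositive bisectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{fibration} is a holomorphic submersion with connected fibers between
compact connected complex manifolds. It is \emph{effectively parametrized} if its
Kodaira--Spencer map is injective at every point of the base. For a K\"ahler
metric we write $H(\xi,\eta)=R(\xi,\bar\xi,\eta,\bar\eta)$ for the holomorphic
bisectional curvature, where
\begin{equation}\label{eq:R}
R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}
+g^{m\bar n}\,\partial_kg_{i\bar n}\,\partial_{\bar l}g_{m\bar j}.
\end{equation}
We call the metric \emph{negatively curved} if $H(\xi,\eta)<0$ for all nonzero
$(1,0)$-vectors $\xi,\eta$ at the same point. A complex manifold is
\emph{negatively curved} if it admits such a K\"ahler metric.

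To and Yeung \cite[Remark~2(i)]{TY} asked whether the total space of a nontrivial
fibration with negatively curved base and fibers is negatively curved. They showed
that it is for effectively parametrized families of curves (Theorem~\ref{thm:TY}
below). Wan \cite{W2} showed that it need not be for effectively parametrized
families of surfaces. We prove the following.

\begin{theorem}\label{thm:main}
Let $C$ be any smooth connected projective curve of genus $g\ge2$, so that $C$
carries a hyperbolic metric. There are a smooth connected projective threefold
$X$, a fibration $\pi:X\to C$ and a K\"ahler form $\omega$ on $X$ such that:
\begin{enumerate}
\item[(i)] the restriction of $\omega$ to every fiber $X_c$ is negatively curved;
\item[(ii)] $\pi$ is effectively parametrized;
\item[(iii)] $X$ admits no negatively curved K\"ahler metric, and $\Omega^1_X$ is
not ample. More precisely, $X$ contains a smooth connected curve $G$ of genus
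$9g-4$ with $\deg(\pi|_G)=9$, and there are holomorphic subbundle inclusions
$\mathcal O_G\hookrightarrow T_{X/C}|_G\hookrightarrow T_X|_G$;
\item[(iv)] $\omega$ has strictly negative holomorphic sectional curvature;
\item[(v)] $X$ admits a K\"ahler metric of nonpositive holomorphic bisectional
curvature.
\end{enumerate}
\end{theorem}

For $g=2$ the curve $G$ has genus $14$, and (i)--(iv) are the main theorem of
\cite{W2} in full. Assertion (v) is new. The results of \cite{W2} on
Monge--Amp\`ere fibrations are independent of that theorem and are not discussed
here.

\subsection*{Comparison with the known proof}
The only earlier proof we know is Wan's, and we keep two of its ideas. We start
from the same negatively curved threefold $Y$, obtained by applying the
Kodaira--Parshin construction twice. We also obtain the subbundle $\mathcal O_G$
from a ramified base change of a curve fibration of $Y$.

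In \cite{W2} the base change is a cyclic cover of degree five, which requires a
fifth root of a line bundle on an auxiliary \'etale cover (Lemma~1.13 there). The
metric pulled back from $Y$ degenerates along a divisor. It is repaired on each
fiber by a curvature computation for covers branched along negative curves
(Proposition~1.6), and the fiber metrics are then glued (Proposition~1.7).
Assertion (ii) uses a trace argument for Kodaira--Spencer classes (Lemma~1.4),
and (iv) uses \cite[Theorem~1.6]{W1}.

Our new observation is that \emph{a surface $W$ inside $Y$ already provides a
suitable ramified base change}. The resulting threefold $X$ lies in
$Y\times W\subset Y\times Y$ and inherits the product metric, and none of the
five steps just listed is needed. Apart from textbook facts we quote only
Theorem~\ref{thm:TY}, which \cite{W2} also quotes.

\section{Preliminaries}

We use two standard facts. First, by the Gauss equation \cite[\S4]{GK}, the
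bisectional curvature of a complex submanifold is at most that of the ambient
K\"ahler manifold on the same vectors. Second, if $F$ is the fiber of a fibration
$Z\to T$ over $\tau$, the Kodaira--Spencer map is the connecting homomorphism of
\[
0\to T_F\to T_Z|_F\to\mathcal O_F\otimes T_\tau T\to0 .
\]
Its kernel therefore consists of the vectors that lift to holomorphic sections of
$T_Z|_F$.

\begin{theorem}[{To--Yeung \cite[Theorem~1 and Remark~1]{TY}; see also
\cite[Corollary~1.4]{W1}}]\label{thm:TY}
Let $Z\to T$ be an effectively parametrized fibration by curves of genus at least
two. If $T$ is negatively curved, then so is $Z$.
\end{theorem}

\begin{lemma}[Bochner]\label{lem:Bochner}
Let $h:F\to N$ be a nonconstant holomorphic map from a compact connected complex
manifold to a negatively curved manifold. Then $H^0(F,h^*T_N)=0$.
\end{lemma}

\begin{proof}
A holomorphic section $s$ satisfies
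$\partial\bar\partial|s|^2(\xi,\bar\xi)=|\nabla_\xi s|^2-H(dh(\xi),s)\ge0$.
So $|s|^2$ is plurisubharmonic, hence constant. The same formula now gives $s=0$
at any point where $dh\ne0$, so the constant is zero.
\end{proof}

The next construction goes back to Kodaira \cite{K} and Parshin \cite{P}; see
also \cite[\S3]{J} and \cite[\S7]{LV}. We include the standard argument for (a)
and (b).

\begin{lemma}\label{lem:KP}
Let $q:N\to B$ be a fibration by curves of genus $\gamma\ge2$, where $N$ is
projective and negatively curved and $B$ may be a point. There are a connected
projective manifold $Z$ and a holomorphic map $(b,p):Z\to N\times_BN$ with the
following properties, where $\Delta_Z=\{z\in Z:b(z)=p(z)\}$.
\begin{enumerate}
\item[(a)] The map $p$ is the composite of a fibration $Z\to T$ by curves and a
finite \'etale map $T\to N$. On each fiber $F$ of $Z\to T$, the map $b$ is a
triple cover of the $q$-fiber through the point $p(F)$, totally ramified over
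$p(F)$ and unramified elsewhere. Thus $F$ has genus $3\gamma-1$, and
$F\cap\Delta_Z$ is the single ramification point.
\item[(b)] The map $(b,p)$ is locally biholomorphic off $\Delta_Z$. If
$z\in\Delta_Z$ and $(x,t)$ are coordinates at $p(z)$ in which $q(x,t)=t$, then
there are coordinates $(u,x,t)$ at $z$ in which
\begin{equation}\label{eq:local}
p(u,x,t)=(x,t),\qquad b(u,x,t)=(x+u^3,t).
\end{equation}
In particular, $b$ and $p$ are submersions.
\item[(c)] $Z$ is negatively curved.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the complement of the diagonal in $N\times_BN$. The second projection
$M\to N$ is a locally trivial $C^\infty$ bundle, whose fiber $M_n$ is the
$q$-fiber through $n$ punctured at $n$. The group $\pi_1(M_n)$ is free on
generators $\alpha_1,\beta_1,\dots,\alpha_\gamma,\beta_\gamma$, and
$\prod[\alpha_i,\beta_i]$ is a loop around the puncture. Call a three-sheeted
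covering of $M_n$ \emph{admissible} if this loop acts as a $3$-cycle. There are
finitely many admissible coverings up to isomorphism. There is at least one: send
$\alpha_1$ to $(12)$, $\beta_1$ to $(23)$ and the other generators to the
identity. The monodromy group of an admissible covering is nonabelian, so it is
$S_3$, and the covering has no nontrivial automorphism.

Over a small ball $U\ni n$, each admissible covering of $M_n$ extends uniquely to
a covering of $M|_U$, admissible on every fiber. Hence the isomorphism classes of
admissible coverings of all the $M_n$ form a finite covering space of $N$. Let
$T$ be one of its connected components. Isomorphisms between admissible coverings
are unique, so the local extensions glue to a three-sheeted covering of
$M\times_NT$. In the coordinates $((x',t),(x,t))$ near the deleted diagonal
$x'=x$, this covering is $u^3=x'-x$. Adding the points $u=0$ gives a compact
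connected complex manifold $Z$ satisfying (a) and (b). It is projective because
it is finite over $N\times_BN$.

For (c), note that $T$ is negatively curved, being \'etale over $N$. By
Theorem~\ref{thm:TY} it suffices to show that $Z\to T$ is effectively
parametrized. Suppose a tangent vector $\theta$ of $T$ lifts to a holomorphic
section $\xi$ of $T_Z|_F$. Then $db(\xi)=0$, by Lemma~\ref{lem:Bochner} applied
to $b|_F$. At the point $F\cap\Delta_Z$ we have $db=dp$ by \eqref{eq:local}. So
$dp(\xi)=0$ there, and $\theta=0$.
\end{proof}

\section{The threefold}

Apply Lemma~\ref{lem:KP} to $C\to\{\mathrm{point}\}$, and rename $Z,T,b,\Delta_Z$
as $S,B,a,D$. We get a negatively curved projective surface $S$, a fibration
$q:S\to B$ by curves of genus $3g-1$, a submersion $a:S\to C$ and a section
$D\subset S$ of $q$. Near each point of $D$ there are coordinates $(x,t)$ with
\begin{equation}\label{eq:S}
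q(x,t)=t,\qquad a(x,t)=t+x^3,\qquad D=\{x=0\}.
\end{equation}
Now apply Lemma~\ref{lem:KP} to $q:S\to B$. We get a negatively curved projective
threefold $Y$ with two submersions $b,p:Y\to S$. Put
\[
f=a\circ b:Y\to C,\qquad W=p^{-1}(D),\qquad E=W\cap\Delta_Y .
\]
Then $f$ is a submersion and $W$ is a smooth surface, possibly disconnected. In
the coordinates \eqref{eq:local} attached to \eqref{eq:S}, we have $W=\{x=0\}$
and $E=\{u=x=0\}$. For $y\in Y$, let $F_y$ be the connected component through $y$
of the fiber of $p$. It has genus $3(3g-1)-1=9g-4$. We need two facts.

\begin{enumerate}
\item[(A)] \emph{The map $b|_W:W\to S$ is locally biholomorphic off $E$, and has
the form $(u,t)\mapsto(u^3,t)$ near $E$.}

Indeed, off $E$ the map $(b,p)$ identifies $W$ locally with $S\times_BD$, and
$S\times_BD\cong S$ because $D$ is a section. Near $E$, set $x=0$ in
\eqref{eq:local}.

\smallskip
\item[(B)] \emph{For $y\in W$, the map $f:F_y\to C$ has degree $9$. It is totally
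ramified at the single point $F_y\cap E$ and unramified elsewhere.}

Indeed, it is the composite of the triple covers $b$ and $a$. The first ramifies
only at $F_y\cap E$, and sends this point to $p(y)\in D$, which is the only
ramification point of the second. Both ramifications are total.
\end{enumerate}

Fix $e\in E$. Let $X$ be the connected component through $(e,e)$ of
\[
\{(y,w)\in Y\times W:\ p(y)=b(w)\}\ \subset\ Y\times Y,
\]
and put
\[
\pi(y,w)=f(y),\qquad G=F_e\times\{e\}\subset X,\qquad \Sigma=X\cap(E\times E).
\]
Since $p$ is a submersion, $X$ is a smooth projective threefold, with
\begin{equation}\label{eq:TX}
T_{(y,w)}X=\{(\xi_1,\xi_2)\in T_yY\oplus T_wW:\ dp(\xi_1)=db(\xi_2)\}.
\end{equation}

\begin{lemma}\label{lem:key}
The map $\pi:X\to C$ is a fibration. Moreover:
\begin{enumerate}
\item[(a)] at each point of $X\setminus\Sigma$, one of the two projections
$\xi\mapsto\xi_1$, $\xi\mapsto\xi_2$ is injective on $\ker d\pi$;
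\item[(b)] near each point of $\Sigma$ there are holomorphic coordinates
$(u,v,\pi)$ on $X$ in which $\Sigma=\{u=v=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(y,w)\in X$. There are three cases.

If $w\notin E$, then $\xi\mapsto\xi_1$ is an isomorphism $T_{(y,w)}X\to T_yY$, by
(A) and \eqref{eq:TX}. Also $d\pi\neq0$, since $f$ is a submersion.

If $w\in E$ and $y\notin E$, then $p(y)=b(w)=p(w)\in D$, so $y\in W$. By
\eqref{eq:TX} the kernel of $\xi\mapsto\xi_2$ is the line $T_yF_y\oplus0$, and by
(B) $d\pi$ is nonzero on this line. So $d\pi\ne0$, and $\xi\mapsto\xi_2$ is
injective on $\ker d\pi$.

If $w\in E$ and $y\in E$, take coordinates \eqref{eq:S} at $p(y)=p(w)$, and
corresponding coordinates $(u,x,t)$ at $y$ and $(v,x',t')$ at $w$ as in
\eqref{eq:local}. The equations of $X$ are $x'=0$, $x=v^3$, $t'=t$. So $(u,v,t)$
are coordinates on $X$, in which
\[
\Sigma=\{u=v=0\},\qquad \pi=t+(u^3+v^3)^3 .
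\]
Thus $d\pi\neq0$, and we may replace $t$ by $\pi$.

It remains to see that the fibers are connected. Since $\pi$ is a proper
submersion, its Stein factorization is $X\to C'\to C$ with $C'$ a connected
\'etale cover of $C$. By (B), the map $G\to C'$ is nonconstant, hence surjective,
and $G$ has only one point over $f(e)$. So $C'\to C$ has degree one.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection*{Proof of (iii)}
By (B), $G$ is a smooth connected curve of genus $9g-4$ and degree $9$ over $C$.
By (A) there is a nonzero $\zeta\in T_eW$ with $db(\zeta)=0$. By \eqref{eq:TX},
the constant vector $(0,\zeta)$ is tangent to $X$ at every point of $G$, and it
is killed by $d\pi$. It therefore spans a subbundle
$\mathcal O_G\hookrightarrow T_{X/C}|_G\hookrightarrow T_X|_G$. By
Lemma~\ref{lem:Bochner}, $X$ is not negatively curved. Dually, $\mathcal O_G$ is
a quotient of $\Omega^1_X|_G$, so $\Omega_X^1$ is not ample.

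\subsection*{Proof of (ii)}
Suppose $\theta\in T_cC$ lifts to a holomorphic section $(\xi_1,\xi_2)$ of
$T_X|_{X_c}$. The first projection $X_c\to Y$ has finite fibers by (A), so it is
nonconstant. Lemma~\ref{lem:Bochner} gives $\xi_1=0$, and hence
$\theta=df(\xi_1)=0$.

\subsection*{Proof of (v)}
Fix a negatively curved metric on $Y$, and let $\omega_0$ be the restriction to
$X$ of the product metric on $Y\times Y$. By the Gauss equation, every complex
submanifold of $Y\times Y$ satisfies
\begin{equation}\label{eq:Gauss}
H(\xi,\eta)\le H^Y(\xi_1,\eta_1)+H^Y(\xi_2,\eta_2)\le0 .
\end{equation}
Applied to $X$, this proves (v). Taking $\eta=\xi\ne0$ shows also that $\omega_0$
has strictly negative holomorphic sectional curvature.

\subsection*{Proof of (i) and (iv)}
Apply \eqref{eq:Gauss} to a fiber $X_c$. By Lemma~\ref{lem:key}(a), the metric
$\omega_0|_{X_c}$ is negatively curved outside the finite set $X_c\cap\Sigma$,
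and its curvature is nonpositive there. We make it negative at these points by
adding a quartic term to the potential. (This familiar device also appears in
\cite[Proposition~1.6]{W2}.)

Cover $\Sigma$ by finitely many charts $(U_i;u_i,v_i,\pi)$ as in
Lemma~\ref{lem:key}(b). Choose $\chi_i\in C_c^\infty(U_i)$ with $\chi_i\ge0$ and
$\sum\chi_i>0$ on $\Sigma$, and put
\[
\psi=\sum_i\chi_i\,\bigl(|u_i|^2+|v_i|^2\bigr)^2,\qquad
\omega_\varepsilon=\omega_0+\varepsilon\sqrt{-1}\,\partial\bar\partial\psi .
\]
Since $X$ is compact, for small $|\varepsilon|$ the form $\omega_\varepsilon$ is
K\"ahler and has strictly negative holomorphic sectional curvature.

Let $P$ be the compact space of pairs $(\xi,\eta)$ of $\omega_0$-unit vectors in
$\ker d\pi$ at a common point of $X$. Let $H_\varepsilon(\xi,\eta)$ be the
bisectional curvature of the metric that $\omega_\varepsilon$ induces on the
fiber through that point. It is a smooth function of $\varepsilon$ and
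$(\xi,\eta)$. We have just seen that $H_0\le0$ on $P$, and that $H_0<0$ except
possibly over $\Sigma$.

At a point of $\Sigma$, each summand of $\psi$ vanishes to order at least four.
So the fiber metric and its first derivatives at this point do not depend on
$\varepsilon$. The fourth derivatives of each summand form a tensor there, and
may be computed in that summand's own chart. By \eqref{eq:R}, over $\Sigma$ we
get
\[
\frac{\partial H_\varepsilon}{\partial\varepsilon}(\xi,\eta)
=-\partial_\xi\partial_{\bar\xi}\partial_\eta\partial_{\bar\eta}\psi
=-2\sum_i\chi_i\bigl(|\xi|_i^2\,|\eta|_i^2+|\langle\xi,\eta\rangle_i|^2\bigr)<0,
\]
where $\langle\cdot,\cdot\rangle_i$ is the standard Hermitian product in the
fiber coordinates $(u_i,v_i)$.

By compactness there are $\varepsilon_0>0$ and an open set $V\subset P$,
containing all pairs over $\Sigma$, such that
$\partial H_\varepsilon/\partial\varepsilon<0$ on $V$ for
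$0\le\varepsilon\le\varepsilon_0$. Hence $H_\varepsilon<H_0\le0$ on $V$ for
$0<\varepsilon\le\varepsilon_0$. On the compact set $P\setminus V$ we have
$H_0<0$, and therefore $H_\varepsilon<0$ for small $\varepsilon$. Thus
$\omega=\omega_\varepsilon$ satisfies (i) and (iv) for every sufficiently small
$\varepsilon>0$. \qed

\end{document}
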